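\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fus}{\mathcal{F}}
\newcommand{\Fsh}{\mathcal{F}_{\mathrm{sh}}}
\newcommand{\Fh}{\mathcal{F}_{\mathrm{h}}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Xs}{\mathsf{X}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\sign}{\mathrm{sign}}

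\begin{document}
\title{The three fusion numbers of a ribbon knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which triples of integers occur as the homotopy fusion number, the strong homotopy fusion number and the fusion number of a ribbon knot. In particular, for every $n$ we construct a knot which bounds a ribbon disk whose exterior has fundamental group $\Z$, although the exterior of every slice disk for the knot needs at least $n$ handles of index $2$. This answers a question of Hom, Kang and Park. The lower bounds combine a Borsuk--Ulam argument for families of representations with von Neumann $\rho$-invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

A knot $K\subset S^3$ is \emph{ribbon} if it bounds a smooth disk $D\subset B^4$ on which the radius function has no local maxima. Such a disk is built from an unlink by attaching bands. Each band gives a $2$-handle in the exterior $W_D$ of $D$, and each $2$-handle gives a relator for $\pi_1(W_D)$. Hom, Kang and Park \cite{HKP} proposed to compare the three resulting measures of complexity.

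\begin{defn}
Let $K$ be a ribbon knot, and let $D$ range over its ribbon disks. The \emph{fusion number} $\Fus(K)$ is the least number of bands of $D$. The \emph{strong homotopy fusion number} $\Fsh(K)$ is the least number of $2$-handles in a handle decomposition of $W_D$. The \emph{homotopy fusion number} $\Fh(K)$ is the least number of relators in a presentation of $\pi_1(W_D)$.
\end{defn}

These numbers satisfy
\begin{equation}\label{eq:ineq}
\Fh(K)\leq \Fsh(K)\leq \Fus(K),
\end{equation}
and Gabai's Property R theorem \cite{Gabai} implies that $\Fsh(K)=0$ only for the unknot. Juh\'asz, Miller and Zemke \cite{JMZ} bounded $\Fus$ from below by the torsion order of knot Floer homology. Using their bound, it is shown in \cite{HKP} that $\Fus$ can be arbitrarily large while $\Fsh=1$. For the first inequality in (\ref{eq:ineq}), the Kinoshita--Terasaka knot has $\Fh=0$ and $\Fsh=1$, and Hom, Kang and Park asked whether $\Fsh-\Fh$ can be arbitrarily large \cite[Question 1.3]{HKP}. We know of no earlier example where this difference exceeds one.

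The difficulty is the lack of suitable lower bounds for $\Fsh$. The torsion order is not one, by the result just quoted. The bounds of Nakanishi and Nakagawa \cite{NN} and of Aceto, Golla and Lecuona \cite{AGL} use the homology of cyclic branched covers and its characters, so they give nothing when the Alexander polynomial is $1$. A related result of Aceto, Daemi, Hom, Lidman and Park \cite{ADHLP} uses instantons to force many handles in the definite fillings of certain homology spheres $Y\#-Y$. Our first theorem answers the question.

\begin{thm}\label{thm:intro}
For every $n\geq 1$ there is a ribbon knot $K$ with $\Fh(K)=0$ and $\Fsh(K)=n$.
\end{thm}

The lower bounds that we obtain are not restricted to ribbon disks. Let $M_K$ denote the result of $0$-surgery on $K$, which is the boundary of the exterior of any slice disk. A more precise and more general statement is the following.

\begin{thm}\label{thm:main}
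Let $0\leq h\leq s\leq f$ be integers with $s\geq 1$. There is a ribbon knot $K$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Fh(K)=h$.
\item $K$ bounds a ribbon disk whose exterior has a handle decomposition with $s$ handles of index $2$. If $W$ is any compact oriented smooth $4$-manifold with $\partial W=M_K$ such that the restriction map $H^1(W;\Z/2)\to H^1(M_K;\Z/2)$ is non-zero, then every handle decomposition of $W$ has at least $s$ handles of index $2$.
\item $K$ bounds a ribbon disk with $f$ bands. Every slice disk for $K$ in $B^4$ on which the radius function is Morse has at least $f$ saddle points.
\end{enumerate}
\end{thm}

The hypothesis in (2) holds for the exterior of any slice disk in a $\Z/2$-homology ball. It cannot be dropped, since the trace of $0$-surgery has a single $2$-handle. Theorem~\ref{thm:main} contains Theorem~\ref{thm:intro}, and together with (\ref{eq:ineq}) it gives the complete list of values of the three invariants.

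\begin{cor}\label{cor:triples}
A triple of integers $(h,s,f)$ equals $(\Fh(K),\Fsh(K),\Fus(K))$ for some non-trivial ribbon knot $K$ if and only if $0\leq h\leq s\leq f$ and $s\geq 1$.
\end{cor}

The proof uses a compact family of representations of $\pi_1(M_K)$ in an extension of $\widetilde{SL}_2(\R)$ by $\Z/2$. The family has a Klein four-group of symmetries. A Borsuk--Ulam argument shows that the relations coming from fewer than $s$ handles, or from fewer than $f$ saddles, are all satisfied by some member of the family. That member then extends over the $4$-manifold. On the other hand, we arrange that every member has a $\rho$-invariant too large for such an extension to exist.

Several of the ingredients have a history. Solving group equations in a Lie group by a topological argument goes back to Gerstenhaber and Rothaus \cite{GR}, and Howie \cite{Howie} used such an argument to bound the number of normal generators of a group. Realizing a given group as a quotient of a knot group is the subject of \cite{JL}. Our use of two interlaced links, to control two fillings of one $3$-manifold independently, is close to Lickorish's splittings of $S^4$ \cite{Lickorish}. Playing a satellite operation against the Cheeger--Gromov bound is an idea of Cochran and Teichner \cite{CT}, and Cha \cite{Cha-genus} used $\rho$-invariants to bound the size of $4$-manifolds with given boundary.

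Section~\ref{sec:background} collects the background. The family of representations is prepared in Section~\ref{sec:groups}, the knots are constructed in Section~\ref{sec:knots}, and the lower bounds are proved in Section~\ref{sec:lower}.

\section{Background on disk exteriors and $\rho$-invariants}\label{sec:background}

All manifolds are smooth and oriented. We write $[x,y]=xyx^{-1}y^{-1}$, and $X_K$ denotes the exterior of the knot $K$.

\subsection{Fundamental groups of disk exteriors}

We use two standard descriptions, see \cite[Section 6.2]{GS}.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Suppose that a link $L$ is obtained from an unlink $L^0$ by attaching bands, each of which reduces the number of components. Then $L$ bounds disjoint ribbon disks. The group of their exterior is the quotient of the free group $\pi_1(S^3-L^0)$ by one relation for each band. The relation identifies the meridians at the two ends of the band, transported along its core, so it depends only on the homotopy class of the core in $S^3-L^0$. A loop in $S^3$ which misses $L^0$ and the bands represents the image of its class in $\pi_1(S^3-L^0)$. The $0$-framed longitudes of $L$ are null-homotopic in the exterior.

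\item\label{D2} Suppose that a slice disk $D$ for $K$ has $m$ saddles and $k$ maxima. Then $W_D$ has a handle decomposition with $m$ handles of index $2$. Reading the level sets inward from $S^3$ shows that $\pi_1(W_D)$ is the quotient of $\pi_1(X_K)*\langle x_1,\ldots,x_k\rangle$ by $m$ relations. Here the $x_l$ are meridians of the circles created at the maxima. Each relation equates two conjugates of elements of $\{\mu^{\pm1},x_1^{\pm1},\ldots,x_k^{\pm1}\}$, where $\mu$ is a meridian of $K$.
\end{enumerate}

The next lemma is a form of the bound in \cite{NN}.

\begin{lem}\label{lem:alexander}
Let $K$ be a ribbon knot with Seifert matrix $A$. If $A+A^T$ has nullity $2h$ over $\F_3$, then $\Fh(K)\geq h$.
\end{lem}

\begin{proof}
Let $W$ be the exterior of a ribbon disk. Take homology with coefficients in $\F_3$, twisted so that a meridian acts by $-1$. The Alexander module is presented by $A-tA^T$, so $\dim H_1(M_K)=2h$. Since $H_0(W)=0$, $\chi(W)=0$ and $W$ has no $3$-handles, the groups $H_1(W)$ and $H_2(W)$ have the same dimension $d$. By duality $\dim H_2(W,M_K)=d$. The exact sequence $H_2(W,M_K)\to H_1(M_K)\to H_1(W)$ gives $h\leq d$.

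If $\pi_1(W)$ has a presentation with $g$ generators and $m$ relators, then $g\leq m+1$ because the abelianization is $\Z$. The twisted chain complex of the presentation has $H_0=0$, so $d\leq g-1\leq m$.
\end{proof}

\subsection{Von Neumann $\rho$-invariants and satellites}

For a closed $3$-manifold $M$ and a homomorphism $\phi$ from $\pi_1(M)$ to a discrete group, Cheeger and Gromov \cite{CG} defined a real number $\rho(M,\phi)$. We need the following properties. A topological treatment of the first three, for arbitrary groups, is given in \cite{Cha-bound}.

\begin{enumerate}[label=($\rho$\arabic*)]
\item\label{r1} If $W$ is a compact $4$-manifold with a homomorphism from $\pi_1(W)$ to a countable group $\Gamma$, then the sum of the $\rho$-invariants of its boundary components is $\sign^{(2)}_\Gamma(W)-\sign(W)$. The absolute value of each signature is at most the dimension of the cokernel of $H_2(\partial W)\to H_2(W)$. For the first signature we use coefficients in the von Neumann algebra of $\Gamma$ and von Neumann dimension, and for the second we use real coefficients. In particular, both are bounded by the number of $2$-handles in any handle decomposition of $W$.
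\item\label{r2} $\rho(M,\phi)$ is unchanged when $\phi$ is composed with an injective homomorphism, and it vanishes for trivial $\phi$. Thus uncountable target groups cause no difficulty.
\item\label{r3} There is a constant $C(M)$ with $|\rho(M,\phi)|\leq C(M)$ for all $\phi$.
\item\label{r4} For a knot $J$ and the abelianization $\pi_1(M_J)\to\Z$, the invariant is the average $\rho_0(J)$ of the Levine--Tristram signature function \cite[Proposition 5.1]{COT}. If $J$ is the connected sum of $N$ right-handed trefoils, then $|\rho_0(J)|=4N/3$.
\end{enumerate}

Let $\eta_1,\ldots,\eta_f$ be an unlink in the complement of a knot $K_0$. Let $K$ be obtained by tying the strands of $K_0$ which pass through each $\eta_i$ into a knot $J$, without twisting. Then $M_K$ is obtained from $M_{K_0}$ by replacing a neighborhood of each $\eta_i$ with $X_J$, so that the meridian and longitude of $J$ match the longitude and meridian of $\eta_i$. Abelianizing the group of each copy of $X_J$ gives a homomorphism
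\[q:\pi_1(M_K)\to\pi_1(M_{K_0}),\]
which takes a meridian of $K$ to a meridian of $K_0$.

\begin{lem}\label{lem:satellite}
Let $\phi:\pi_1(M_{K_0})\to\Gamma$ be a homomorphism. Suppose that each $\phi(\eta_i)$ is trivial or has infinite order, and that they are not all trivial. Then
\[|\rho(M_K,\phi\circ q)|\geq |\rho_0(J)|-C(M_{K_0})-2f.\]
\end{lem}

\begin{proof}
We use the cobordism from \cite[Lemma 2.3]{CHL}. Glue $f$ copies of $M_J\times[0,1]$ to $M_{K_0}\times[0,1]$, identifying the surgery solid torus at one end of the $i$-th copy with a neighborhood of $\eta_i\times\{1\}$. The result $Q$ is a cobordism from the union of $M_{K_0}$ and $f$ copies of $M_J$ to $M_K$. The homomorphism $\phi$ extends over $Q$. The extension restricts to $\phi\circ q$ on $M_K$, and on the $i$-th copy of $M_J$ it is the abelian homomorphism taking a meridian to $\phi(\eta_i)$.

By the Mayer--Vietoris sequence, the cokernel of $H_2(\partial Q)\to H_2(Q)$ is a quotient of a submodule of the first homology of $f$ solid tori. It therefore has dimension at most $f$, with either choice of coefficients. Now \ref{r1}, \ref{r2} and \ref{r4} give
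\[\big|\rho(M_K,\phi\circ q)-\rho(M_{K_0},\phi)-k\rho_0(J)\big|\leq 2f,\]
where $k\geq 1$ is the number of $i$ with $\phi(\eta_i)\neq1$. The claim follows from \ref{r3}.
\end{proof}

\section{A group of equivariant maps}\label{sec:groups}

From now on we fix $h,s,f$ as in Theorem~\ref{thm:main}, and set
\[j(i)=\min(i,s)\qquad\text{for}\ \ 1\leq i\leq f.\]

\subsection{The parameter space and some distinguished elements}

Let $G$ be the universal cover of $SL_2(\R)$. It is torsion-free. Its Lie algebra $\gf$ has the basis
\[\Xs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Hs=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Ys=\begin{pmatrix}0&1\\1&0\end{pmatrix},\]
which we declare orthonormal. Let $\pf$ be the span of $\Hs$ and $\Ys$. Conjugation by the matrices $\Xs$ and $\Hs$ defines commuting involutions of $\gf$,
\[\sigma:(\Xs,\Hs,\Ys)\mapsto(\Xs,-\Hs,-\Ys)\qquad\text{and}\qquad
\tau:(\Xs,\Hs,\Ys)\mapsto(-\Xs,\Hs,-\Ys).\]
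They generate a group $V\cong\Z/2\times\Z/2$ of automorphisms of $\gf$, and hence of $G$. On $G$, the automorphism $\sigma$ is conjugation by either of the elements $\exp(\pm\pi\Xs/2)$. The Cartan decomposition gives a $V$-equivariant homeomorphism
\begin{equation}\label{eq:cartan}
\gf\longrightarrow G,\qquad \theta\Xs+\xi\longmapsto\exp(\theta\Xs)\exp(\xi)\qquad(\theta\in\R,\ \xi\in\pf).
\end{equation}
In these coordinates the identity is $0$, and an element is fixed by $\sigma$ exactly when its $\pf$-component vanishes.

Our parameter space is the disjoint union $Z=Z_1\amalg Z_2$ of
\begin{align*}
Z_1&=\big\{(\xi_1,\ldots,\xi_s;\omega)\in(\R\Hs)^s\times(\R\Xs)^{3s}\ \big|\ \max_j|\xi_j|=2,\ |\omega|=1\big\},\\
Z_2&=\big\{(\xi_1,\ldots,\xi_f;\omega)\in\pf^f\times\R\Xs\ \big|\ \max_i|\xi_i|=2,\ |\omega|=1\big\}.
\end{align*}
The group $V$ acts on $Z$ through its action on $\gf$. The action is free, since $\sigma$ negates all the $\xi$-coordinates, while $\tau$ and $\sigma\tau$ negate $\omega$.

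\begin{defn}
Let $\Gc$ be the group of continuous $V$-equivariant maps $Z\to G$, under pointwise multiplication. Since $V$ is abelian, $\sigma$ acts on $\Gc$ by acting on values. Set
\[\widehat\Gc=\Gc\rtimes\langle t\rangle\qquad\text{and}\qquad\widehat G=G\rtimes\langle t\rangle,\]
where $t$ has order two and acts by $\sigma$. Evaluation at a point $\zeta\in Z$ is a homomorphism $\widehat\Gc\to\widehat G$. For a homomorphism $\Phi$ to $\widehat\Gc$, we write $\Phi_\zeta$ for its composite with this evaluation.
\end{defn}

Set $c=\frac12\log2$, and for $\xi\in\pf$ set $\bar\xi=\xi/\max(1,|\xi|)$. Define elements $a_1,\ldots,a_s$ and $u_1,\ldots,u_f$ of $\Gc$ by
\[
\begin{aligned}
a_j&=\exp(-c\,\bar\xi_j/2),&\qquad u_i&=1&\qquad&\text{on}\ Z_1,\\
a_j&=\exp(\pi\omega/2),&\qquad u_i&=\exp(-c\,\bar\xi_i/4)&\qquad&\text{on}\ Z_2,
\end{aligned}
\]
and put
\begin{equation}\label{eq:vb}
v_i=u_i\,a_{j(i)}\,u_i^{-1}\qquad\text{and}\qquad b_i=\sigma(v_i)\,v_i^{-1}\qquad\text{for}\ \ 1\leq i\leq f.
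\end{equation}
On $Z_1$ we have $\sigma(v_i)=v_i^{-1}$. On $Z_2$, conjugation by $a_j$ is $\sigma$, which inverts $u_i$, so that $v_i=u_i^2a_{j(i)}$ and $\sigma(v_i)=u_i^{-2}a_{j(i)}$. Therefore
\[b_i=\exp(c\,\bar\xi_{j(i)})\ \ \text{on}\ Z_1\qquad\text{and}\qquad b_i=\exp(c\,\bar\xi_i)\ \ \text{on}\ Z_2.\]
Near every point of $Z$, one of the vectors $\bar\xi$ in these formulas has constant length one. The group $\exp(\R\Xs)$ acts on $\pf$ by rotations, transitively on the unit circle. With $d=\exp(c\Hs)$, we obtain the following property.

\begin{enumerate}[label=$(\ast)$]
\item\label{star} Every point of $Z$ has a neighborhood on which $b_i=kdk^{-1}$, for some index $i$ and some continuous map $k$ to $G$. In particular, at every point of $Z$ some $b_i$ is non-trivial.
\end{enumerate}

\subsection{Two Borsuk--Ulam statements}

\begin{lem}\label{lem:BU}
Let $g_1,\ldots,g_m\in\Gc$.
\begin{enumerate}[label=\textup{(\alph*)}]
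\item If $m<s$, there is a point $\zeta\in Z$ with $g_l(\zeta)=1$ for all $l$.
\item If $m<f$, there is a point $\zeta\in Z$ with $\sigma(g_l(\zeta))=g_l(\zeta)$ for all $l$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (\ref{eq:cartan}), the $g_l$ define a section of the vector bundle $Z_1\times_V\gf^m$ over $Z_1/V$, and we need a zero of this section. Write $H^*(BV;\F_2)=\F_2[x,y]$, where $x$ and $y$ are the first Stiefel--Whitney classes of the representations $\R\Hs$ and $\R\Xs$. The class of $\R\Ys$ is $x+y$. The top Stiefel--Whitney class of our bundle is thus the image of
\[w=\big(xy(x+y)\big)^m\]
in $H^*(Z_1/V;\F_2)=H^*_V(Z_1;\F_2)$.

The space $Z_1$ is the product of a sphere in $(\R\Hs)^s$ with a sphere in $(\R\Xs)^{3s}$. By the Gysin sequence, the equivariant cohomology of the first sphere is $\F_2[x,y]/(x^s)$. A second application of the Gysin sequence shows that this ring injects into $H^*_V(Z_1;\F_2)$ in degrees less than $3s$. The class $w$ has degree $3m<3s$ and is not divisible by $x^s$. So its image is non-zero, and the section has a zero.

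(b) The subset of $Z_2$ where $\omega=\Xs$ is a sphere of dimension $2f-1$, on which $\sigma$ is the antipodal map. The $\pf$-components of the $g_l$ form an odd map from this sphere to $\pf^m=\R^{2m}$. It has a zero by the Borsuk--Ulam theorem.
\end{proof}

\subsection{A finitely generated perfect subgroup}

To realize the elements (\ref{eq:vb}) by curves in a knot complement, we need to place them in a subgroup with good finiteness properties.

\begin{prop}\label{prop:Lambda}
There is a finitely generated perfect subgroup $\Lambda\subset\Gc$ which contains all the $a_j$, $u_i$ and $b_i$, and which is generated by the $\Lambda$-conjugates of $b_1,\ldots,b_f$.
\end{prop}

\begin{proof}
Choose a finite collection $\mathcal U$ of open subsets of $Z$ whose $V$-translates cover $Z$. We take them so small that for each $U\in\mathcal U$ the four translates of $\overline U$ are disjoint, and
\[b_{i(U)}=k_U\,d\,k_U^{-1}\qquad\text{on}\ \overline U\]
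for an index $i(U)$ and a continuous map $k_U:\overline U\to G$. This is possible by \ref{star}. Every continuous map $\overline U\to G$ extends to an element of $\Gc$. Indeed, in the coordinates (\ref{eq:cartan}) we may extend it equivariantly to $V\overline U$, extend it to $Z$ by the Tietze theorem, and then average over $V$.

The matrix $\Es=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ satisfies $\Ad(d)\Es=2\Es$. The adjoint representation is irreducible, so there are $\gamma_1,\gamma_2,\gamma_3\in G$ for which the vectors $\Es_l=\Ad(\gamma_l)\Es$ form a basis of $\gf$. For $U\in\mathcal U$ and $l\in\{1,2,3\}$, choose $w_{U,l}\in\Gc$ which equals $\gamma_lk_U^{-1}$ on $\overline U$. Call $e\in\Gc$ \emph{elementary of type $(U,l)$} if it is trivial outside $VU$ and takes values in $\exp(\R\Es_l)$ on $U$. Such an element satisfies
\begin{equation}\label{eq:commutator}
e=\big[\,w_{U,l}\,b_{i(U)}\,w_{U,l}^{-1}\,,\,e\,\big].
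\end{equation}
On $U$ this holds because the first entry of the commutator equals $\gamma_ld\gamma_l^{-1}$, which doubles $\Es_l$. It then holds on $VU$ by equivariance, and both sides are trivial elsewhere.

We claim that the elementary elements generate $\Gc$. With the uniform topology, $\Gc$ is a topological group which (\ref{eq:cartan}) identifies with a vector space. It is therefore connected, and generated by any neighborhood of the identity. An element near the identity has the form $\exp(\nu)$ for a small equivariant map $\nu:Z\to\gf$. If $\{\varphi_U\}$ is a $V$-invariant partition of unity subordinate to the sets $VU$, then
\[\exp(\nu)=\prod_{U\in\mathcal U}\exp(\varphi_U\nu).\]
The map $(\lambda_1,\lambda_2,\lambda_3)\mapsto\exp(\lambda_1\Es_1)\exp(\lambda_2\Es_2)\exp(\lambda_3\Es_3)$ is a local homeomorphism at $0$. So on $U$ the factor $\exp(\varphi_U\nu)$ has this form, for continuous functions $\lambda_l$ with compact support in $U$. Extend each $\exp(\lambda_l\Es_l)$ equivariantly to $VU$, and by the identity elsewhere. This writes $\exp(\varphi_U\nu)$ as a product of three elementary elements, and proves the claim.

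Now write each of the finitely many elements $a_j$, $u_i$, $b_i$ and $w_{U,l}$ as a product of elementary elements. Let $\Lambda$ be generated by all the factors which occur. By (\ref{eq:commutator}), each of these generators lies both in $[\Lambda,\Lambda]$ and in the normal closure of the $b_i$ in $\Lambda$.
\end{proof}

Let $\Sc$ denote the set of $\Lambda$-conjugates of $b_1^{\pm1},\ldots,b_f^{\pm1}$.

\begin{cor}\label{cor:commutators}
A finite subset of $\Sc$ generates $\Lambda$. Every element of $\Lambda$ is a product of commutators $[g,g']$ with $g,g'\in\Sc$.
\end{cor}

\begin{proof}
The first statement holds because $\Lambda$ is finitely generated and $\Sc$ generates it. The set of commutators $[g,g']$ with $g,g'\in\Sc$ is closed under inversion and conjugation. The products of such commutators therefore form a normal subgroup with abelian quotient. This subgroup is $\Lambda$, because $\Lambda$ is perfect.
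\end{proof}

\section{The knots and their ribbon disks}\label{sec:knots}

The knot will bound a Seifert surface of genus $f$ with a symplectic basis $A_1,B_1,\ldots,A_f,B_f$. The curves $A_i$ form an unlink, which supplies the efficient ribbon disks. The curves $B_i$ form a ribbon link whose group maps to $\Lambda$, which supplies the representations.

\subsection{A planar surface and a labeled unlink}\label{subsec:unlink}

Use cylindrical coordinates $(R,\theta,z)$ on $\R^3\subset S^3$. For $1\leq i\leq f$, let $N_i$ be the vertical annulus $\{R=2,\ 3i\leq z\leq 3i+1\}$, and let $A_i$ be its middle circle, oriented by $\theta$. Choose disjoint closed intervals $I_1,\ldots,I_s$ so that $[3i,3i+1]$ lies in the interior of $I_{j(i)}$. Set
\[T_j=\{1\leq R\leq 2,\ z\in I_j\}\qquad\text{and}\qquad T=T_1\cup\cdots\cup T_s.\]
Thus $T$ is a neighborhood of an $s$-component unlink, and $N_i\subset\partial T_{j(i)}$ is a neighborhood of a $0$-framed longitude.

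Join the lower edge of each $N_i$ to a \emph{base disk} in the region $R\geq4$, using a thin strip which runs radially outward near $\theta=0$. The union of the base disk, the strips and the annuli is a planar surface $P$. We attach the strips so that $P$ can be oriented with the positive side of every $N_i$ facing away from $T$. The boundary $\partial P$ is an unlink with $f+1$ components and evident disjoint spanning disks. The upper edge of each $N_i$ bounds a horizontal disk. The remaining component bounds the union of the base disk, the strips and the horizontal disks bounded by the lower edges.

Fix a base point $p$ on the base disk, close to $\partial P$. Let $\alpha_i$ be the loop on $P$ which follows the $i$-th strip to $A_i$, goes once around $A_i$, and returns. For a loop $\gamma$ on a surface, let $\gamma^+$ and $\gamma^-$ be its positive and negative push-offs, joined to $p$ by short segments when $\gamma$ is based at $p$.

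We now build an unlink $L^0$ from pieces lying in disjoint balls of three kinds.

\begin{enumerate}[label=(\roman*)]
\item For each $i$, take a small half-disk in $R\geq2$ whose straight side is a vertical segment across $N_i$, at a small angle $\theta_0>0$. Let $B_i^0$ be its boundary, and call the curved side the \emph{$i$-th arch}. Enclose the half-disk in a small ball.
\item For each $j\leq h$, take a ball which meets $T_j$ in a short segment (a meridian disk times an interval), and place in it a circle $O_j$ which links $T_j$ as a meridian.
\item Take a number of further balls, to be specified below. Each meets $P\cup T$ in a short segment of one strip or of one $T_j$, and contains the Bing double of a small circle linking that segment.
\end{enumerate}

All these circles, except the $B_i^0$, are disjoint from $P\cup T$. Going around $T_j$ from $\theta=0$, we meet first the balls of kind (i), then the ball of kind (ii) if there is one, and then those of kind (iii).

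Each ball contains an unlink, so $L^0$ is an unlink. The complement of the balls is simply connected. Hence $\pi_1(S^3-L^0,p)$ is the free product of the groups of the punctured balls, and the class of a loop is the ordered product of the contributions from its passages through the balls.

In the $i$-th ball of kind (i), the loop $\alpha_i^+$ contributes a meridian $m_i$ of $B_i^0$, while $\alpha_i^-$ contributes nothing. In the ball containing $O_j$, a strand running along $T_j$ contributes a meridian $o_j$. Orient $B_i^0$ and $O_j$ so that these meridians are positive. In a ball of kind (iii), a strand running along the segment forms the Borromean rings with the two circles, once it is closed up outside the ball. It therefore contributes $[y,y']$, for a suitable free basis $y,y'$ consisting of meridians of the two circles. Together, the elements $m_i$, $o_j$, $y$, $y'$ form a free basis of $\pi_1(S^3-L^0,p)$, and
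\begin{equation}\label{eq:words}
\alpha_i^-=\mathbf u_i\,\mathbf a_{j(i)}\,\mathbf u_i^{-1}\qquad\text{and}\qquad
\alpha_i^+=\mathbf u_i\,m_i\,\mathbf a_{j(i)}\,\mathbf u_i^{-1}.
\end{equation}
Here $\mathbf u_i$ is the product of the commutators $[y,y']$ along the $i$-th strip. The word $\mathbf a_j$ is the product of the commutators along $T_j$, preceded by $o_j$ if $j\leq h$.

We specify the balls of kind (iii) together with a homomorphism $\psi:\pi_1(S^3-L^0,p)\to\Lambda$. Set
\[\psi(m_i)=u_i^{-1}b_iu_i\qquad\text{and}\qquad\psi(o_j)=\psi(m_j).\]
By Corollary~\ref{cor:commutators}, we may choose the number of balls on each strip and on each $T_j$, and values $\psi(y),\psi(y')\in\Sc$ in each ball, so that
\[\psi(\mathbf u_i)=u_i\qquad\text{and}\qquad\psi(\mathbf a_j)=a_j.\]
Finally, for each $g$ in a finite generating subset of $\Sc$, add one more ball on the first strip with $\psi(y)=\psi(y')=g$. This does not change $\psi(\mathbf u_1)$, and it makes $\psi$ surjective. From (\ref{eq:vb}) and (\ref{eq:words}) we obtain
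\begin{equation}\label{eq:pushoffs}
\psi(\alpha_i^-)=v_i\qquad\text{and}\qquad\psi(\alpha_i^+)=b_iv_i=\sigma(v_i).
\end{equation}

\subsection{The Seifert surface and the representations}\label{subsec:surface}

Consider a circle in a ball of kind (iii), with basis meridian $y$. Since $\psi(y)\in\Sc$ and $\psi$ is surjective, there are an index $i$ and a word $w$ with $\psi(y)=\psi(w\,m_i^{\pm1}w^{-1})$. Join the circle to the $i$-th arch by a band whose relation, in the sense of \ref{D1}, is $y=w\,m_i^{\pm1}w^{-1}$. The word $w$ determines the homotopy class of the core of the band, and the exponent is controlled by a half twist. Likewise, for $j\leq h$ join $O_j$ to the $j$-th arch by a band with relation $o_j=m_j$.

A neighborhood of $P\cup T$ is a regular neighborhood of a graph. By general position, we may therefore take the bands disjoint from each other, from $P\cup T$ and from the loops $\alpha_i^\pm$. Surgery on these bands turns $L^0$ into a ribbon link $B=B_1\cup\cdots\cup B_f$, where $B_i$ meets $P$ in the same vertical segment as $B_i^0$. All the band relations hold in $\Lambda$, so by \ref{D1} we obtain a homomorphism
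\[\psi_B:\pi_1(S^3-B,p)\to\Lambda.\]
It satisfies (\ref{eq:pushoffs}), kills the $0$-framed longitudes, and takes a meridian of $B_i$ to a conjugate of $b_i$.

For each $i$, attach to $P$ a thin band whose core is the arc $B_i-P$. Twist it so that the resulting surface $\Sigma_0$ is oriented and induces the zero framing on $B_i$. Abstractly, $\Sigma_0$ is a boundary connected sum of $f$ punctured tori, the $i$-th of which carries the curves $A_i$ and $B_i$. Let $K_0=\partial\Sigma_0$, and let $\eta_i$ be a small circle linking the $i$-th of the new bands.

\begin{prop}\label{prop:rep}
There is a homomorphism $\Phi^0:\pi_1(M_{K_0})\to\widehat\Gc$ which takes a meridian of $K_0$ to $t$, and takes each $\eta_i$ to a conjugate of $b_i^{\pm1}$.
\end{prop}

\begin{proof}
The group $\pi_1(\Sigma_0,p)$ is freely generated by the $\alpha_i$ and by based copies $\beta_i$ of the curves $B_i$. The exterior $X_{K_0}$ is obtained from the exterior of $\Sigma_0$ by attaching $\Sigma_0\times[-1,1]$ along the two push-offs of $\Sigma_0$. Since $B\subset\Sigma_0$, it maps to the space obtained by making the same attachment to $S^3-B$. This gives a homomorphism from $\pi_1(X_{K_0})$ to the group
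\[\big\langle\,\pi_1(S^3-B,p),\ \mu\ \big|\ \mu\,\gamma^-\mu^{-1}=\gamma^+\ \ \text{for}\ \gamma\in\{\alpha_1,\beta_1,\ldots,\alpha_f,\beta_f\}\,\big\rangle,\]
under which a meridian of $K_0$ near $p$ goes to $\mu^{\pm1}$.

Map this group to $\widehat\Gc$ using $\psi_B$ and $\mu\mapsto t$. The relation for $\alpha_i$ holds by (\ref{eq:pushoffs}). The relation for $\beta_i$ holds because $\beta_i^+$ and $\beta_i^-$ are $0$-framed longitudes of $B_i$, which $\psi_B$ kills. The boundary of $\Sigma_0$ lies in the normal closure of the $\beta_i$ in $\pi_1(\Sigma_0)$. So the longitude of $K_0$ is killed, and the homomorphism descends to $\pi_1(M_{K_0})$. The last claim holds because $\eta_i$ is a meridian of $B_i$.
\end{proof}

We can now define the knot of Theorem~\ref{thm:main}.

\begin{defn}\label{defn:K}
Choose an integer $N$ with $4N/3>C(M_{K_0})+4f$, and let $J$ be the connected sum of $N$ right-handed trefoils. Let $\Sigma$ be obtained from $\Sigma_0$ by tying $J$, without twisting, into the band which passes through each $\eta_i$. Set
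\[K=\partial\Sigma\qquad\text{and}\qquad\Phi=\Phi^0\circ q:\pi_1(M_K)\to\widehat\Gc.\]
\end{defn}

The homomorphism $\Phi$ takes a meridian of $K$ to $t$. In particular, its composite with $\widehat\Gc\to\Z/2$ is the non-zero element of $H^1(M_K;\Z/2)$.

\subsection{Two ribbon disks}

\begin{prop}\label{prop:first-disk}
The knot $K$ bounds a ribbon disk $D$ with $f$ bands such that $\pi_1(W_D)$ has a presentation with $h$ relators. Moreover, $\Fh(K)=h$.
\end{prop}

\begin{proof}
The knot $K$ is obtained from the unlink $\partial P$ by attaching the $f$ bands of $\Sigma-P$. This defines $D$. Let $x_0,\ldots,x_f$ be the meridians dual to the spanning disks for $\partial P$ described in Section~\ref{subsec:unlink}, with $x_i$ belonging to the upper edge of $N_i$ for $i\geq 1$.

For $i>h$, the core of the $i$-th band is obtained from the $i$-th arch by band sums with circles in balls of kind (iii), and by tying in the local knot $J$. Each component of a Bing double is null-homotopic in the solid torus which contains it, so these circles are null-homotopic in $S^3-P$. The core is therefore homotopic to the arch in $S^3-\partial P$. The interior of the arch misses the spanning disks. By \ref{D1}, the $i$-th relation is $x_i=x_0$. Eliminating $x_{h+1},\ldots,x_f$ leaves a presentation with $h$ relators.

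For the lower bound, note that the Seifert form vanishes on the span of the $A_i$. It also vanishes on the span of the $B_i$, since $B$ is a ribbon link and the framings are zero. Tying in $J$ does not change the form. The symmetrized Seifert matrix is thus
\[\begin{pmatrix}0&\Omega\\ \Omega^T&0\end{pmatrix},\qquad\text{where}\quad\Omega_{ki}=\lk(A_k^+,B_i)+\lk(A_k^-,B_i).\]
Abelianizing (\ref{eq:words}), we find $\Omega_{ki}=\delta_{ki}+2$ if $i\leq h$ and $j(k)=i$, and $\Omega_{ki}=\delta_{ki}$ otherwise. The columns of $\Omega$ with $i>h$ are standard basis vectors. Modulo $3$, the columns with $i\leq h$ are supported in the rows $k>s$, so they lie in the span of the former columns. Hence $\Omega$ has nullity $h$ over $\F_3$, and Lemma~\ref{lem:alexander} gives $\Fh(K)\geq h$.
\end{proof}

\begin{prop}\label{prop:second-disk}
The knot $K$ bounds a ribbon disk $D'$ whose exterior has a handle decomposition with exactly $s$ handles of index $2$.
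\end{prop}

\begin{proof}
By construction $\Sigma\cap T=N_1\cup\cdots\cup N_f$. After pushing the rest of $\Sigma$ slightly away from $T$, we may assume that $\Sigma\cap T$ consists of thinner annuli $N_i'$ around the $A_i$, lying in the interior of $\Sigma$.

Let $\Delta_1,\ldots,\Delta_s\subset B^4$ be the standard disjoint disks bounded by the cores of the $T_j$. Choose neighborhoods $\Delta_j\times D^2$ with $\partial\Delta_j\times D^2=T_j$. As the annuli are $0$-framed, we may assume that $N_i'$ is the product of $\partial\Delta_{j(i)}$ with an interval in $\partial D^2$. The closure $W_0$ of the complement of these neighborhoods is $\natural^s(S^1\times B^3)$. The ball $B^4$ is recovered from $W_0$ by attaching the $s$ neighborhoods as $2$-handles, along $\Delta_j\times\partial D^2$.

Remove the interiors of the $N_i'$ from $\Sigma$. What remains is a connected planar surface $\Sigma'$. Cap its $2f$ new boundary circles with the corresponding disks $\Delta_j\times\{\mathrm{pt}\}\subset\Delta_j\times\partial D^2$. The result is an embedded disk in $\partial W_0$ with boundary $K$. Let $D'$ be obtained by pushing its interior into $W_0$.

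Since $D'$ is boundary parallel in $W_0$, its exterior in $W_0$ is $\natural^{s+1}(S^1\times B^3)$. Its exterior in $B^4$ is obtained from this by attaching $s$ handles of index $2$. To see that $D'$ is ribbon, push $\Sigma'$ into a collar of $S^3$ as the graph of a Morse function which is zero on $K$, is constant and maximal on the other boundary circles, and has only saddle points. The parallel copies of the $\Delta_j$ then contribute one minimum of the radius each, and there are no maxima.
\end{proof}

\section{Lower bounds and the proof of the main theorem}\label{sec:lower}

\subsection{No member of the family extends over a small filling}

\begin{prop}\label{prop:no-extension}
Let $W$ be a compact $4$-manifold with $\partial W=M_K$ which has a handle decomposition with fewer than $f$ handles of index $2$. Then there is no $\zeta\in Z$ for which $\Phi_\zeta:\pi_1(M_K)\to\widehat G$ extends to $\pi_1(W)$.
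\end{prop}

\begin{proof}
By Proposition~\ref{prop:rep}, the element $\Phi^0_\zeta(\eta_i)$ is conjugate to $b_i(\zeta)^{\pm1}$. These elements lie in the torsion-free group $G$, and by \ref{star} they are not all trivial. Lemma~\ref{lem:satellite} and the choice of $N$ give
\[|\rho(M_K,\Phi_\zeta)|\geq 4N/3-C(M_{K_0})-2f>2f.\]
If $\Phi_\zeta$ extended over $W$, then \ref{r1} would give $|\rho(M_K,\Phi_\zeta)|\leq2(f-1)$.
\end{proof}

\subsection{Counting handles and saddles}

\begin{prop}\label{prop:handles}
Let $W$ be a compact $4$-manifold with $\partial W=M_K$ such that the restriction map $H^1(W;\Z/2)\to H^1(M_K;\Z/2)$ is non-zero. Then every handle decomposition of $W$ has at least $s$ handles of index $2$.
\end{prop}

\begin{proof}
We may assume that $W$ is connected. Suppose that it has a decomposition with $m<s$ handles of index $2$. Turning the decomposition upside down, we find
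\[\pi_1(W)=\big(\pi_1(M_K)*\langle x_1,\ldots,x_k\rangle\big)\big/\langle\!\langle r_1,\ldots,r_m\rangle\!\rangle\]
for some $k\geq0$. Choose $\epsilon:\pi_1(W)\to\Z/2$ which is non-zero on $\pi_1(M_K)$. Extend $\Phi$ to a homomorphism $\Psi$ on the free product by setting $\Psi(x_l)=t^{\epsilon(x_l)}$. The composite of $\Psi$ with $\widehat\Gc\to\Z/2$ is induced by $\epsilon$, so every $\Psi(r_l)$ lies in $\Gc$.

By Lemma~\ref{lem:BU}(a), there is $\zeta\in Z$ at which all the $\Psi(r_l)$ are trivial. Then $\Psi_\zeta$ descends to $\pi_1(W)$ and extends $\Phi_\zeta$. Since $m<s\leq f$, this contradicts Proposition~\ref{prop:no-extension}.
\end{proof}

The relation coming from a saddle has a special form, and it imposes only two real equations on a representation rather than three. This is why the second part of the family gives a stronger bound for saddles.

\begin{prop}\label{prop:saddles}
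Every slice disk for $K$ in $B^4$ on which the radius function is Morse has at least $f$ saddle points.
\end{prop}

\begin{proof}
Suppose that a slice disk $\Delta$ has $m<f$ saddles, and present $\pi_1(W_\Delta)$ as in \ref{D2}. Define $\Psi$ on $\pi_1(X_K)*\langle x_1,\ldots,x_k\rangle$ by using $\Phi$ on the first factor and sending every $x_l$ to $t$. Every conjugate of $t=t^{-1}$ in $\widehat\Gc$ has the form $gtg^{-1}$ with $g\in\Gc$. So $\Psi$ takes the two sides of the $l$-th relation to
\[g_l\,t\,g_l^{-1}\qquad\text{and}\qquad g_l'\,t\,(g_l')^{-1},\qquad\text{with}\ \ g_l,g_l'\in\Gc.\]
These two elements agree at $\zeta$ exactly when $(g_l^{-1}g_l')(\zeta)$ is fixed by $\sigma$. By Lemma~\ref{lem:BU}(b), this happens for all $l$ at some $\zeta\in Z$. Then $\Psi_\zeta$ descends to $\pi_1(W_\Delta)$. It extends $\Phi_\zeta$, because $\pi_1(X_K)$ surjects onto $\pi_1(M_K)$. But $W_\Delta$ has a decomposition with $m<f$ handles of index $2$, contrary to Proposition~\ref{prop:no-extension}.
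\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the knot $K$ of Definition~\ref{defn:K}. Part (1) is contained in Proposition~\ref{prop:first-disk}. Part (2) follows from Propositions~\ref{prop:second-disk} and \ref{prop:handles}. Part (3) follows from Propositions~\ref{prop:first-disk} and \ref{prop:saddles}.
\end{proof}

The exterior of a ribbon disk satisfies the hypothesis in part (2), so $(\Fh(K),\Fsh(K),\Fus(K))=(h,s,f)$. The knot is non-trivial since $s\geq 1$. This proves Corollary~\ref{cor:triples}, and Theorem~\ref{thm:intro} is the case $(h,s,f)=(0,n,n)$.

\subsection{Some remarks}

\begin{rmk}
When $h=0$, the presentation of $\pi_1(W_D)$ given by the bands in Proposition~\ref{prop:first-disk} is
\[\langle\,x_0,\ldots,x_f\mid x_1=x_0,\ \ldots,\ x_f=x_0\,\rangle.\]
Thus $W_D$ is homotopy equivalent to a circle, and the presentation is trivialized by eliminating generators. Nevertheless, $W_D$ needs at least $s$ handles of index $2$. The obstruction is therefore not an invariant of the homotopy type of $W_D$, nor of the Andrews--Curtis class of this presentation. It comes from the representations of the boundary.
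\end{rmk}

\begin{rmk}
By Lemma~\ref{lem:BU}(a) and \ref{star}, the finitely generated perfect group $\Lambda$ is not normally generated by fewer than $s$ elements. The existence of a finitely generated perfect group which is not normally generated by one element was a problem of Wiegold. It was solved by Chen and Lodha \cite{CL}, using free products of left-orderable groups. Their result is not used above.
\end{rmk}

\begin{rmk}
Hom, Kang and Park also ask whether the $(p,1)$-cable of a ribbon knot $K$ always has fusion number $p\,\Fus(K)$ \cite[Question 1.4]{HKP}. Our argument does not decide this.
\end{rmk}

\end{document}
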